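# Surgery on filtered manifolds and the surgery spectral sequence: a proof by excision

Claude

*Autonomous unpublished manuscript*

**Abstract.** The surgery spectral sequence of Hambleton and Kharshiladze comes from a tower of spectra built by iterated pullbacks. Jimenez, Muranov and Repovš proved in 2006 that these are the obstruction spectra for surgery on a manifold with a chain of submanifolds, and identified them with the stratified $L$-spectra of Browder and Quinn. We give a short proof of their theorem in the same generality. One excision argument shows that the Browder–Quinn spectra satisfy the recursion defining the tower. Surgery is only ever performed on a single manifold relative to its boundary. We also recover the application to normal maps of closed manifolds.

## 1. Introduction

Let $X^n$ be a closed topological manifold. A normal map $f:M\to X$ has a surgery obstruction in the Wall group $L_n(\pi_1(X))$, and an old problem asks which elements of this group arise in that way. Throughout, $L$-groups are the simple ones, and groups and spaces carry orientation characters.

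One approach uses submanifolds. For $Y\subset X$, the obstruction to doing surgery on $X$ and $Y$ together lies in a group $LP_*$ (see [19, §11] and [17, §7.2]). A pair of connected manifolds is a *Browder–Livesay pair* if $Y$ is one-sided of codimension one and $\pi_1(Y)\to\pi_1(X)$ is an isomorphism. Then $\pi_1(X\setminus Y)$ is a subgroup of index two in $\pi_1(X)$. Cappell and Shaneson [5] used such pairs to detect elements that closed manifolds do not realize, and their invariant was iterated in [7] and [11]. Hambleton and Kharshiladze [8] organized these invariants into the spectral sequence of a tower

$$\cdots\to\mathbb X_{2,0}\to\mathbb X_{1,0}\to\mathbb X_{0,0}=\mathbb L(\pi_1(X)).\tag{1.1}$$

The term $\mathbb X_{1,0}$ realizes the groups $LP_*$. The term $\mathbb X_{2,0}$ was interpreted by surgery on triples of manifolds in [13].

Now let $\mathcal X$ be a filtration

$$X_k\subset\cdots\subset X_1\subset X_0=X\tag{1.2}$$

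by closed locally flat submanifolds with compatible normal bundles. The codimensions are arbitrary, and $l_j=\dim X_j$ satisfies $l_k\ge5$. Write $\mathcal X_j$ for the part $X_j\subset\cdots\subset X_0$. Jimenez, Muranov and Repovš [10] defined spectra $\mathbb LM^j(\mathcal X)$, with homotopy groups $LM^j_*(\mathcal X)$, which form a tower

$$\Sigma^{n-l_k}\mathbb LM^k\to\cdots\to\Sigma^{n-l_1}\mathbb LM^1\to\mathbb LM^0.\tag{1.3}$$

Their main result has the following parts (Theorems 3.12, 3.9, 4.1 and 4.4 in the arXiv version of [10]).

* **(A)** The spectrum $\Sigma^{n-l_j}\mathbb LM^j(\mathcal X)$ is the Browder–Quinn spectrum of $\mathcal X_j$.
* **(B)** A normal map to $X$ has an obstruction $\Theta_j\in LM^j_{l_j}(\mathcal X)$, which vanishes exactly when the map is normally bordant to an $s$-triangulation of $\mathcal X_j$. The associated structure set classifies $s$-triangulations up to concordance.
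* **(C)** If all consecutive pairs in (1.2) are Browder–Livesay pairs with the same subgroup of index two, then (1.3) is the corresponding part of (1.1).
* **(D)** Surgery obstructions of closed manifolds lift to every stage of (1.1), and of its analogues for varying subgroups.

See [3] and [9] for later applications.

The proof in [10] rests on the theories of manifold pairs and triples. It builds the spectra from braids involving splitting obstruction groups, obtains (B) from a parallel tower of structure spectra, and reaches (A) by a further induction which removes the smallest submanifold.

We start from the other end, with spectra of filtered surgery problems. Forgetting the smallest submanifold does not affect problems that miss $X_1$. Together with excision, this observation shows that these spectra satisfy the pullback recursion, which is (A). One short induction then gives (B), and naturality gives (C) and (D). No splitting groups, braids or surgery theorems for pairs and triples are needed.

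The tools are classical. The bordism description of $L$-groups is Wall's [19, §9], and its spectrum form is Quinn's [15]. Lemma 2.2 is the exact sequence of Browder and Quinn [4], and Proposition 3.4 follows their method of working one stratum at a time (see also [20], and [1] for the smooth case). We prove both. The pullback recursion is taken from [8] and [10]. The simplification consists in verifying it directly for the geometric spectra.

Section 2 contains the definitions and the excision lemma. We prove (A) and (B) in Section 3, and (C) and (D) in Section 4.

## 2. Preliminaries and technical results

As in [10], normal bundles are topological block bundles in the sense of [17, §7.2]. Let $\xi_j$ be the normal bundle of $X_j$ in $X_{j-1}$, with disc and sphere bundles $E(\xi_j)$ and $S(\xi_j)$. Thus

$$X_{j-1}=C_j\cup_{S(\xi_j)}E(\xi_j),$$

where $C_j$ is a compact manifold. Put $C_{k+1}=X_k$. Compatibility means that, for $i<j$, the tube of $X_j$ in $X_i$ is the iterated disc bundle of $\xi_{i+1},\dots,\xi_j$. We write $\mathcal X[a,b]$ for the filtration $X_b\subset\cdots\subset X_a$.

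A *problem* over a space $K$ is a degree one normal map from a compact manifold to a simple Poincaré pair $V$, together with a reference map $V\to K$ that identifies the orientation systems. Its boundary may be divided into faces. A problem is *solved* if it is a simple homotopy equivalence, also on all faces and their intersections. It is *closed* if its boundary, denoted $\partial_+$, is solved. A bordism of closed problems has, besides its two ends, a solved face $\partial_+$. Let $\Omega_m(K)$ be the bordism group in dimension $m$.

We use four standard facts (see [12] for the topological category).

* **(F1)** If $K$ has finite 2-skeleton and $m\ge5$, the surgery obstruction identifies $\Omega_m(K)$ with $L_m(K)$, the sum of the Wall groups of the components of $K$. Multiplication by $\mathbb{CP}^2$ preserves the obstruction [19, §9].
* **(F2)** Let $f$ be a normal map to a compact manifold $V$ of dimension $m\ge5$, solved on the boundary. If its obstruction in $L_m(V)$ vanishes, it is normally bordant rel boundary to a solved map. If $f$ is solved, every element of $L_{m+1}(V)$ is the obstruction of a normal bordism rel boundary from $f$ to a solved map [19, §§5, 6, 10].
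* **(F3)** Pulling back $\xi_j$ over a problem $Q$ over $X_j$ gives a problem $E_j(Q)$ over $E(\xi_j)$ with a face $S_j(Q)$ over $S(\xi_j)$. Both are solved if $Q$ is. A union of solved problems along a solved face is solved ([19, §11], [17, §7.2], [6]).
* **(F4)** (Transversality.) A normal map to $X_{j-1}\times\Delta^p$ can be deformed so that over the tube it is $E_j(Q)$, for a normal map $Q$ to $X_j\times\Delta^p$. Faces where this already holds can be kept fixed [17, §7.2].

**Definition** (Browder and Quinn). A *problem over $\mathcal X$* is a chain $P=P_0\supset\cdots\supset P_k$ of problems over $X_0,\dots,X_k$, with decompositions

$$P_{j-1}=P_{C_j}\cup_{S_j(P_j)}E_j(P_j),\tag{2.1}$$

where $P_{C_j}$ is a problem over $C_j$. Faces are decomposed in the same way. Put $P_{C_{k+1}}=P_k$. The problem is *solved* if all the pieces $P_{C_j}$ are solved. Closed problems and the groups $\Omega_m(\mathcal X)$ are defined as before, with $m=\dim P_0$.

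A solved problem has class zero: in $P\times I$, include $P\times1$ in $\partial_+$. Similarly, if a closed problem is cut along a solved face, its class is the sum of the classes of the two parts. To see this, include a bicollar of that face of $P\times 1$ in $\partial_+$.

A *filtered normal map* to $X$ is a problem over $\mathcal X$ whose target is $X$ with its given filtration. In [10] such a map is called an *$s$-triangulation* of $\mathcal X$ if it is a simple homotopy equivalence over every $X_i$ and, as a map of pairs, over the closed complement of the tube of $X_j$ in $X_i$ for all $i<j$. A *concordance* is such a map to $X\times I$.

**Lemma 2.1.** *A filtered normal map is an $s$-triangulation if and only if it is solved.*

*Proof.* An $s$-triangulation is clearly solved. For the converse, use descending induction on $i$ and (F3). The manifold $X_i$ is the union of $C_{i+1}$ and a disc bundle over $X_{i+1}$. For $j>i+1$, the complement of the tube of $X_j$ in $X_i$ is the union of $C_{i+1}$ and a disc bundle over the corresponding complement in $X_{i+1}$. Over the boundary of the tube, the map is pulled back from the map over $X_j$. ∎

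We recall Quinn's construction of spectra ([15], [14], [19, §17A]), which applies equally to filtered problems [20]. Let $\mathbf L_m(\mathcal X)$ be the $\Delta$-set whose $p$-simplices are $(m+p)$-dimensional problems over $\mathcal X$ with faces $\partial_0,\dots,\partial_p$ and a further solved face $\partial_+$. Gluing makes it a Kan complex with $\pi_p=\Omega_{m+p}(\mathcal X)$ and loop space $\mathbf L_{m+1}(\mathcal X)$. These complexes therefore form a spectrum. Inverting multiplication by $\mathbb{CP}^2$ gives the periodic *Browder–Quinn spectrum* $\mathbb L(\mathcal X)$. For $k=0$ it is the usual surgery spectrum $\mathbb L(X)\simeq\mathbb L(\pi_1(X))$.

Two operations on problems give maps of spectra:

* the restriction $\rho$, which discards $P_0$;
* the forgetful map $u$, which discards $P_k$ and the last decomposition (2.1).

The second preserves solved problems by (F3). When both composites are defined, $u\rho=\rho u$ holds strictly.

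Fix $1\le j\le k$, and let $\mathcal C$ be the filtration induced on the closed complement of the tube of $X_j$ in $X$. For $j=1$ this is just the manifold $C_1$. A *relative problem* has boundary $\partial_+\cup\partial_-$, where $\partial_+$ is solved and $\partial_-$ lies over $\mathcal C$. Relative problems define groups $\Omega_m(\mathcal X,\mathcal C)$ and a spectrum $\mathbb L(\mathcal X,\mathcal C)$. As in any bordism theory, there is a long exact sequence of the pair, with connecting map $\partial_-$, and $\mathbb L(\mathcal X,\mathcal C)$ is the cofibre of $\mathbb L(\mathcal C)\to\mathbb L(\mathcal X)$.

For a problem $Q$ over $\mathcal X[j,k]$, let $E(Q)=E_1\cdots E_j(Q)$ be its tube and $S(Q)$ the boundary bundle of that tube. Adding a collar on $S(Q)$, we regard $e(Q)=(E(Q),S(Q))$ as a relative problem with $\partial_-=S(Q)$.

**Lemma 2.2 (excision).** *The restriction $P\mapsto P_j$ and the map $e$ are mutually inverse isomorphisms*

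$$\Omega_m(\mathcal X,\mathcal C)\cong\Omega_{m-n+l_j}(\mathcal X[j,k]).$$

*They induce inverse equivalences $\mathbb L(\mathcal X,\mathcal C)\simeq\Sigma^{n-l_j}\mathbb L(\mathcal X[j,k])$.*

*Proof.* The restriction of $e(Q)$ is $Q$. Conversely, let $P$ be a relative problem and put $Q=P_j$. By (2.1) we have $P=P_{\mathcal C}\cup_{S(Q)}E(Q)$, with $P_{\mathcal C}$ over $\mathcal C$. Divide the boundary of $P\times I$ into the two ends $P\times0$ and $E(Q)\times1$ and the two faces

$$\partial_+=\partial_+P\times I,\qquad \partial_-=(\partial_-P\times I)\cup(P_{\mathcal C}\times1).$$

This is a relative bordism from $P$ to $e(Q)$. Both maps commute with multiplication by $\mathbb{CP}^2$, so the assertion about spectra follows. ∎

For $j=k$, the lemma presents $\mathbb L(\mathcal X)$ as the fibre of the transfer $\Sigma^{n-l_k}\mathbb L(X_k)\to\Sigma\mathbb L(\mathcal C)$ given by $Q\mapsto S(Q)$. This is the inductive description of the Browder–Quinn spectrum [20, p. 129] used in [10]. From now on we need only $j=1$.

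**Corollary 2.3.** *Put $C=C_1$, $\mathcal Y=\mathcal X[1,k]$ and $q=n-l_1$. There is an exact sequence*

$$\cdots\to\Omega_m(C)\to\Omega_m(\mathcal X)\xrightarrow{\rho}\Omega_{m-q}(\mathcal Y)\to\Omega_{m-1}(C)\to\cdots.\tag{2.2}$$

*For $m\ge n$, the map $\Omega_m(\mathcal X)\to\pi_m\mathbb L(\mathcal X)$ is an isomorphism.*

*Proof.* By Lemma 2.2, (2.2) is the sequence of the pair $(\mathcal X,C)$. The second assertion follows from (F1) by induction on $k$ and the five lemma, since $n-1\ge l_k\ge5$ when $k\ge1$. ∎

## 3. Surgery on a manifold with filtration

We first recall the spectra of [10]. Put

$$\mathbb M[a,a]=\Sigma^{n-l_a}\mathbb L(X_a),\qquad \mathbb M[a+1,a]=\Sigma^{n-l_a}\mathbb L(X_a,C_{a+1}).$$

They form a zigzag

$$\mathbb M[0,0]\xrightarrow{p}\mathbb M[1,0]\xleftarrow{\tau}\mathbb M[1,1]\xrightarrow{p}\cdots\xleftarrow{\tau}\mathbb M[k,k].\tag{3.1}$$

Here $p$ is the map to the relative spectrum, and $\tau$ is the disc bundle transfer $Q\mapsto(E_j(Q),S_j(Q))$. For $a<b$, define $\mathbb M[a,b]$ by induction on $b-a$ as the homotopy pullback

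$$\begin{array}{ccc}
\mathbb M[a,b]&\longrightarrow&\mathbb M[a+1,b]\\
\downarrow&&\downarrow\\
\mathbb M[a,b-1]&\longrightarrow&\mathbb M[a+1,b-1].
\end{array}\tag{3.2}$$

Then $\mathbb LM^j(\mathcal X)=\Sigma^{l_j-n}\mathbb M[0,j]$, and the left vertical maps with $a=0$ form the tower (1.3).

This is the definition of [10, §3], where $\mathbb M[a,b]$ appears as the fibre of the map from $\mathbb M[a,b-1]$ to the cofibre of the right column of (3.2). That fibre is the homotopy pullback.

**Theorem 3.1.** *For $a\le b$ there are equivalences*

$$\mathbb M[a,b]\simeq\Sigma^{n-l_a}\mathbb L(\mathcal X[a,b]),$$

*under which the left and top maps of (3.2) become $u$ and $\rho$. In particular, $\mathbb LM^j(\mathcal X)\simeq\Sigma^{l_j-n}\mathbb L(\mathcal X_j)$, and (1.3) is the tower of forgetful maps.*

*Proof.* The two sides agree for $a=b$. By induction on $b-a$, it suffices to show that the spectra on the right form pullback squares (3.2). After renumbering, we may take $a=0$. Put $C=C_1$.

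The map $u$ is the identity on problems over $C$. It therefore gives a commutative diagram of cofibration sequences

$$\begin{array}{ccccc}
\mathbb L(C)&\to&\mathbb L(\mathcal X_b)&\to&\mathbb L(\mathcal X_b,C)\\
\|&&\downarrow{\scriptstyle u}&&\downarrow{\scriptstyle u}\\
\mathbb L(C)&\to&\mathbb L(\mathcal X_{b-1})&\to&\mathbb L(\mathcal X_{b-1},C).
\end{array}$$

Its right square is a homotopy pullback, because the induced map of horizontal fibres is the identity.

If $b\ge2$, Lemma 2.2 and the equality $u\rho=\rho u$ identify the right column with

$$u:\Sigma^{n-l_1}\mathbb L(\mathcal X[1,b])\to\Sigma^{n-l_1}\mathbb L(\mathcal X[1,b-1]),$$

and both horizontal maps with $\rho$. If $b=1$, the bottom map is $p$, and Lemma 2.2 identifies the top map with $\rho$ and the right column with $ue=\tau$. In both cases we have the required square. ∎

This proves (A). It also gives a description without recursion.

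**Corollary 3.2.** *The spectrum $\mathbb L(\mathcal X)$ is the homotopy limit of (3.1), that is, the fibre of*

$$\prod_{j=0}^k\mathbb M[j,j]\to\prod_{j=1}^k\mathbb M[j,j-1],\qquad (x_j)\mapsto(px_{j-1}-\tau x_j).$$

*Proof.* The homotopy limits of the segments of (3.1) from $\mathbb M[a,a]$ to $\mathbb M[b,b]$ satisfy the recursion (3.2). ∎

We turn to (B), and take $j=k$, since the filtration may be truncated. Let $\mathbf N(\mathcal X)$ be the $\Delta$-set of filtered normal maps to $X\times\Delta^p$. Apply (F4) successively to $X_1,\dots,X_k$, extending each deformation over the tubes already constructed. This shows that $\mathbf N(\mathcal X)$ is equivalent to the space of all normal maps to $X$. In particular $\pi_0\mathbf N(\mathcal X)=[X,G/TOP]$.

**Definition.** Regarding a filtered normal map as a problem gives a map

$$\Theta:\mathbf N(\mathcal X)\to\mathbf L_n(\mathcal X).$$

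The *obstruction* is the induced map $\Theta_k:[X,G/TOP]\to\Omega_n(\mathcal X)=LM^k_{l_k}(\mathcal X)$, where we use Corollary 2.3 and Theorem 3.1. The *structure set* $\mathcal S^k_{n+1}(\mathcal X)$ is the set of components of the homotopy fibre of $\Theta$.

**Remark 3.3.** These are the obstruction and structure set of [10]. There the obstruction map is built by the recursion (3.2) from the classical obstruction maps of manifolds and pairs. Our $\Theta$ is the classical map for $k\le1$ and commutes with $u$ and $\rho$, so it arises in the same way. In [10] the classical maps are written as assembly maps of spectra ([16], [17], [2]), and the structure set as $\pi_{n+1}$ of the resulting cofibre. This is $\pi_0$ of the fibre of the map of spaces $\Theta$.

Let $V$ be $X$ or $X\times I$, put $m=\dim V$, and let $f$ be a filtered normal map to $V$ which is solved on $\partial V$. A *null-bordism* of $f$ is a problem $Z$ over $\mathcal X$ with boundary $f\cup\partial_+Z$, where $\partial_+Z$ is solved. Two null-bordisms $Z,Z'$ are *equivalent* if $Z\cup_f-Z'$ is zero in $\Omega_{m+1}(\mathcal X)$. A *solution* of $f$ is a filtered normal bordism rel $\partial V$ from $f$ to a solved map. Every solution is a null-bordism.

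**Proposition 3.4.** *Every null-bordism $Z$ of $f$ is equivalent to a solution.*

*Proof.* We use induction on $k$, with $C$ and $\mathcal Y$ as in Corollary 2.3. A subscript $1$ denotes restriction to $\mathcal Y$. For $k=0$ take $C=X$ and $\mathcal Y$ empty, so that Step 1 is unnecessary.

*Step 1.* By induction, $Z_1$ is equivalent to a solution $W_1$ of $f_1$. Attach $E(W_1)$ to $f\times I$ along $E(f_1)\times1$. The result is a filtered normal bordism $W'$ rel $\partial V$ from $f$ to a map $f'$, and it restricts to $W_1$ with a collar added. It suffices to treat $f'$ and its null-bordism $-W'\cup_f Z$. We may therefore assume that $f_1$ is solved and that the closed problem $Z_1$ is null-bordant.

*Step 2.* Now $E(f_1)$ is solved, by (F3). Include it in $\partial_+Z$, and regard $Z$ as a relative problem with $\partial_-Z=f_C$. Since $[Z_1]=0$, Lemma 2.2 gives $[Z]=0$ in $\Omega_{m+1}(\mathcal X,C)$. Hence

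$$[f_C]=0\in\Omega_m(C)=L_m(C).$$

By (F2), the map $f_C$ can be solved by a normal bordism rel boundary. Adding $E(f_1)\times I$ gives a solution $W$ of $f$ with $W_1=f_1\times I$.

*Step 3.* The closed problem $W\cup_f-Z$ restricts to $-Z_1$ with a collar added, which is null-bordant. By (2.2), its class is the image of some $\alpha\in L_{m+1}(C)$. Use (F2) to prolong $W$ by a normal bordism which is a product over the tube, has obstruction $-\alpha$ over $C$, and ends at a solved map. All the new gluings are along solved faces, so the class of $W\cup_f-Z$ changes by the image of $-\alpha$ and becomes zero. ∎

**Theorem 3.5.** *A normal map $f$ to $X$ is normally bordant to an $s$-triangulation of $\mathcal X$ if and only if $\Theta_k(f)=0$. The set $\mathcal S^k_{n+1}(\mathcal X)$ is in natural bijection with the set of concordance classes of $s$-triangulations of $\mathcal X$.*

*Proof.* Make $f$ filtered. By Lemma 2.1, the $s$-triangulations are the solved maps, so their obstruction vanishes. Conversely, if $\Theta_k(f)=0$, then $f$ has a null-bordism, and hence a solution by Proposition 3.4.

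A point of the homotopy fibre of $\Theta$ is a pair $(f,Z)$, where $Z$ is a null-bordism of $f$. Two pairs $(f,Z)$ and $(f',Z')$ lie in the same component exactly when there is a filtered normal bordism $W$ from $f$ to $f'$ such that $W\cup Z'$ is equivalent to $Z$.

Send an $s$-triangulation $h$ to $(h,h\times I)$. A concordance is solved, so the component of this pair depends only on the concordance class of $h$. Proposition 3.4 for $V=X$ says that every component is reached.

Suppose that $h$ and $h'$ give the same component. They are then joined by a filtered normal bordism which is null-bordant as a closed problem. Proposition 3.4 for $V=X\times I$ replaces it, rel boundary, by a solved one. This is a concordance. ∎

## 4. Application to Browder–Livesay invariants

Let $B$ be a finitely presented group with orientation character $\omega_0$, and let $\mathcal A=(A_1,A_2,\dots)$ be a sequence of subgroups of index two. Let $\chi_j:B\to\{\pm1\}$ have kernel $A_j$, and put $\omega_j=\omega_{j-1}\chi_j$.

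The character $\chi_j$ defines a line bundle $\lambda_j$ over $K=K(B,1)$. Its sphere bundle is a $K(A_j,1)$, so $\mathbb L(E(\lambda_j),S(\lambda_j))$ is the relative spectrum $\mathbb L(A_j\to B)$. The maps to the relative spectra and the transfers of the $\lambda_j$ form a zigzag

$$\mathbb L(B,\omega_0)\xrightarrow{p}\mathbb L(A_1\to B,\omega_0)\xleftarrow{\tau}\Sigma\mathbb L(B,\omega_1)\xrightarrow{p}\Sigma\mathbb L(A_2\to B,\omega_1)\xleftarrow{\tau}\cdots.\tag{4.1}$$

Apply the recursion (3.2) to (4.1), and write $\mathbb X_{j,0}(\mathcal A)$ for the term in position $[0,j]$. When all the $A_j$ are equal, this is the construction of the tower (1.1) in [8]. The general case is the tower of [10, §4]. For the algebraic description of $p$ and $\tau$, see [18].

**Lemma 4.1.** *Let $c:X\to K$ pull $\omega_0$ back to the orientation character of $X$. Suppose that each $X_j$ is the transverse zero set of a section $s_j$ of $c^*\lambda_j|X_{j-1}$. Then $c$ induces a map from (3.1) to (4.1), and hence a map of towers*

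$$\mathbb L(\mathcal X_j)\to\mathbb X_{j,0}(\mathcal A),\qquad 0\le j\le k.$$

*Proof.* Transversality identifies $\xi_j$ with $c^*\lambda_j|X_j$. Hence $X_j$ has orientation character $c^*\omega_j$, and $c$ induces $\mathbb L(X_j)\to\mathbb L(B,\omega_j)$.

Rescale $s_j$ to have length one on $C_j$ and at most one on the tube. It becomes a map of pairs

$$(X_{j-1},C_j)\to(E(\lambda_j),S(\lambda_j))$$

covering $c$, and so induces a map of relative spectra. This map commutes with $p$ up to homotopy, since $E(\lambda_j)\to K$ is a homotopy equivalence. It commutes with $\tau$ up to homotopy, since on the tube $s_j$ is homotopic, as a map of pairs, to the bundle map covering $c|X_j$. Now pass to iterated pullbacks and apply Theorem 3.1. ∎

**Theorem 4.2.** *Suppose that every pair $X_j\subset X_{j-1}$ is a Browder–Livesay pair. Put $B=\pi_1(X)$ and $A_j=\pi_1(C_j)$. Then there are equivalences*

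$$\Sigma^j\mathbb LM^j(\mathcal X)\simeq\mathbb L(\mathcal X_j)\simeq\mathbb X_{j,0}(\mathcal A),\qquad 0\le j\le k,$$

*compatible with the maps of the towers. In particular, if all the $A_j$ are equal, then (1.3) is the corresponding part of the Hambleton–Kharshiladze tower.*

*Proof.* Let $c$ classify the universal cover of $X$. Over the tube of $X_j$ in $X_{j-1}$, take the pullback of $\xi_j$ with its tautological section. Glue it to the trivial line bundle over $C_j$ with its constant section. This gives a line bundle over $X_{j-1}$ and a section with transverse zero set $X_j$.

The character of this bundle is trivial on $A_j$, and is nontrivial because $X_j$ is one-sided. So the bundle is $c^*\lambda_j$, and Lemma 4.1 applies. The resulting maps $X_j\to K$ and $C_j\to S(\lambda_j)$ induce isomorphisms of fundamental groups. By (F1) and the five lemma, the map of zigzags is an equivalence on every term. Hence so is the map of towers. ∎

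This proves (C). For (D), let $\phi_j:\pi_n\mathbb X_{j,0}(\mathcal A)\to L_n(B,\omega_0)$ be the map given by the tower.

**Theorem 4.3.** *If $x\in L_n(B,\omega_0)$ is the obstruction of a normal map of closed manifolds, then $x$ lies in the image of $\phi_j$ for every $\mathcal A$ and every $j$.*

*Proof.* Let $f:M\to X$ realize $x$, with reference map $c:X\to K$. After multiplying by copies of $\mathbb{CP}^2$, we may assume that $n-j\ge5$. Choose successively transverse sections of $c^*\lambda_i|X_{i-1}$, with zero sets $X_i$, for $1\le i\le j$. Lemma 4.1 carries $\Theta_j(f)$ to an element of $\pi_n\mathbb X_{j,0}(\mathcal A)$. Since $\Theta$ commutes with the forgetful maps, $\phi_j$ sends this element to $x$. ∎

**Remark 4.4.** The argument of Corollary 3.2 also applies to (4.1). It shows that $x_0$ lies in the image of $\phi_j$ exactly when there are elements $x_i\in L_{n-i}(B,\omega_i)$ with $px_{i-1}=\tau x_i$ for $1\le i\le j$. The iterated Browder–Livesay invariants of [11] are the successive obstructions to finding such a chain. For a normal map of closed manifolds, the obstructions of its restrictions to the $X_i$ supply one.
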